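\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amsmath,mathrsfs,amssymb}

\newcommand{\im}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathscr{H}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Global interpolation for Dirichlet series]{Global interpolation in \\ Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Hp$ be the space of Dirichlet series with coefficients in $\ell^2$. We describe its zero sequences, interpolating sequences, and Carleson measures, with no boundedness assumption, up to a null set of dilations of the half-plane $\sigma>1/2$. If $\sum(\sigma_j-1/2)$ diverges, then almost every dilate of a sequence $(\sigma_j+\im t_j)$ is a set of uniqueness for $\Hp$. If the sum converges, then on almost every dilate some nontrivial function in $\Hp$ vanishes, and $\Hp$ has the same trace as the Hardy space $H^2$. Almost every dilate of a finite Carleson measure is a Carleson measure for all the spaces $\Hp^p$ with $2\le p<\infty$. The null sets cannot be removed, and no condition on the angles between reproducing kernels that tolerates small relative errors describes all interpolating sequences.
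\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior, in the entire half-plane $\sigma>1/2$, of Dirichlet series
\[ f(s)=\sum_{n=1}^\infty a_n n^{-s},\qquad s=\sigma+\im t, \]
for which
\[ \norm{f}_\Hp^2=\sum_{n=1}^\infty |a_n|^2<\infty. \]
They form the Hilbert space $\Hp$ of H. Hedenmalm, P. Lindqvist, and K. Seip \cite{hls}. Its reproducing kernel is
\begin{equation}\label{kernel}
\zeta(s+\bar w)=\frac1{s+\bar w-1}+h(s+\bar w),
\end{equation}
where $h$ is entire and the first term is the kernel of the Hardy space $H^2$ of the half-plane.

On bounded sets, the two spaces are known to be alike. J.-F. Olsen and Seip \cite{ose} proved that they have the same bounded interpolating sequences. Seip \cite{seip} proved that every bounded Blaschke sequence lies in the zero set of a nontrivial function in $\Hp$, and that on such a sequence every $H^2$ function can be interpolated from $\Hp$. For the $L^p$ versions $\Hp^p$ of $\Hp$, the local embedding
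\begin{equation}\label{emb}
\int_0^1 |f(1/2+\im t)|^p\,\dif t\le C\norm{f}_{\Hp^p}^p
\end{equation}
fails when $p<2$, by work of A. J. Harper \cite{harper}. It was recently established for all $p\ge2$ by B. Chen, X. Fang, F. Guo, S. Hou, Y. Shao, and Q. Zhou \cite{chen}, and a short proof was found by V. Andersson and O. F. Brevig \cite{ab}. By a theorem of Olsen and E. Saksman \cite{osa}, this determines the Carleson measures of bounded support for $p\ge 2$.

The corresponding global questions, raised at the end of \cite{ose} and discussed again in \cite{seip}, have remained open. The obstacle is almost periodicity. The function $h$ is unbounded on the line $\sigma=1$, and kernels at distant points can be nearly parallel.

We will show that this obstacle is confined to a null set, for every configuration of points. The dilations
\[ s\mapsto 1/2+\lambda(s-1/2),\qquad \lambda>0, \]
are automorphisms of the half-plane and preserve the classical notions of zero sequence, interpolating sequence, and Carleson measure. They do not preserve $\Hp$. Given an arbitrary sequence or measure, we decide for almost every $\lambda$ whether its dilate has the corresponding property for $\Hp$. In each case the answer is the classical condition together with finiteness of the total mass, the mass of a sequence being $\sum_j(\sigma_j-1/2)$. Nothing is assumed about the growth or the distribution of the imaginary parts.

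Section~2 contains the main result, on zeros and interpolation. Its proof also recovers the constructions for bounded sequences in \cite{ose} and \cite{seip}. In Section~3, we treat Carleson measures for $\Hp^p$ with $p\ge2$ and obtain a global form of \eqref{emb}. Section~4 shows what can happen on the null set. There we construct sequences with the same real parts, and practically the same angles between kernels, whose interpolation properties are entirely different. Some remarks are collected in Section~5.

\section{Global interpolation in $\Hp$}

We write $\C_{1/2}$ for the half-plane $\sigma>1/2$ and normalize $H^2=H^2(\C_{1/2})$ by
\[ \norm{g}_{H^2}^2=\frac1{2\pi}\int_\R|g(1/2+\im t)|^2\,\dif t. \]
The transform $\varphi\mapsto\int_0^\infty\varphi(x)e^{-(s-1/2)x}\dif x$ is then unitary from $L^2(0,\infty)$ onto $H^2$.

Let $S=(s_j)=(\sigma_j+\im t_j)$ be a sequence in $\C_{1/2}$. Points may be repeated, and vanishing on $S$ is understood with multiplicities. Two functions agree on $S$ if their difference vanishes on $S$. Two spaces have the same trace on $S$ if every function in either one agrees on $S$ with a function in the other. We set
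\[ S_\lambda=\bigl(1/2+\lambda(s_j-1/2)\bigr)_j \]
and consider the condition
\begin{equation}\label{mass}
\sum_j(\sigma_j-1/2)<\infty .
\end{equation}
For unbounded sequences, this is stronger than the Blaschke condition. The main result is the following zero--one law.

\begin{theorem}\label{main}
Let $S$ be any sequence in $\C_{1/2}$.
\begin{itemize}
\item[(a)] If \eqref{mass} fails, then for almost every $\lambda>0$ the only function in $\Hp$ vanishing on $S_\lambda$ is $0$.
\item[(b)] If \eqref{mass} holds, then for almost every $\lambda>0$ some nontrivial function in $\Hp$ vanishes on $S_\lambda$, and $\Hp$ and $H^2$ have the same trace on $S_\lambda$. If in addition $S$ is bounded, this is true for every $\lambda$.
\end{itemize}
\end{theorem}

Let $H$ be a Hilbert space with reproducing kernels $k_w$. A sequence of distinct points is \emph{interpolating} for $H$ if the range of the map $f\mapsto(f(s_j)/\norm{k_{s_j}})_j$ contains $\ell^2$. It is a \emph{Carleson sequence} if this range is contained in $\ell^2$, and a \emph{universal interpolating sequence} if it has both properties.

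\begin{theorem}\label{interp}
Let $S$ be any sequence of distinct points in $\C_{1/2}$. For almost every $\lambda>0$, the following are equivalent.
\begin{itemize}
\item[(i)] $S_\lambda$ is an interpolating sequence for $\Hp$.
\item[(ii)] $S_\lambda$ is a universal interpolating sequence for $\Hp$.
\item[(iii)] $S$ satisfies \eqref{mass} and Carleson's condition
\[ \inf_j\prod_{k\ne j}\left|\frac{s_j-s_k}{s_j+\bar s_k-1}\right|>0. \]
\end{itemize}
\end{theorem}

This follows from Theorem~\ref{main}. If (i) holds, then a nontrivial function vanishes at all points of $S_\lambda$ but one, say $w$, and its product with $1-2^{w-s}$ vanishes on $S_\lambda$. So if \eqref{mass} fails, all three statements are false for almost every $\lambda$. If \eqref{mass} holds, then the kernels of $\Hp$ and $H^2$ have comparable norms along $S_\lambda$, and the traces coincide for almost every $\lambda$. For $H^2$, both (i) and (ii) are equivalent to Carleson's condition, by the theorem of H. S. Shapiro and A. L. Shields \cite{ss}.

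We turn to the proof of Theorem~\ref{main}. Both parts use Blaschke products normalized to equal $1$ at infinity:
\[ B_0=1,\qquad B_N(s)=\prod_{j=1}^N\frac{s-s_j}{s+\bar s_j-1}. \]
By telescoping,
\begin{equation}\label{tele}
1-B_N(s)=\sum_{j=1}^N B_{j-1}(s)\,\frac{2\sigma_j-1}{s+\bar s_j-1}.
\end{equation}
The $j$th term lies in $B_{j-1}H^2\ominus B_jH^2$. The terms are therefore orthogonal, and
\[ \norm{1-B_N}_{H^2}^2=W_N,\qquad\text{where } W_N=\sum_{j=1}^N(2\sigma_j-1). \]

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Using partial fractions, write
\[ 1-B_N(s)=\int_0^\infty\overline{\varphi_N(x)}\,e^{-(s-1/2)x}\dif x. \]
Here $\varphi_N$ is a linear combination of functions $x^le^{-(s_j-1/2)x}$, with $l$ less than the multiplicity of $s_j$. Multiplying \eqref{tele} by $s$ and letting $s\to+\infty$, we find that
\[ \varphi_N(0)=W_N=\int_0^\infty|\varphi_N(x)|^2\dif x. \]

Suppose that $f(s)=\sum_{n\ge m}a_nn^{-s}$ is in $\Hp$ and vanishes on $S_\lambda$. Then so does $m^{s-1/2}f(s)$ vanish on $S_\lambda$, whence
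\[ \sum_{n\ge m}a_nn^{-1/2}\varphi_N(\lambda\log(n/m))=0. \]
We isolate the first term and apply the Cauchy--Schwarz inequality:
\begin{equation}\label{first}
\frac{|a_m|^2}{m}\le\norm{f}_\Hp^2\,\frac{Y_{m,N}(\lambda)}{W_N^2},\qquad
Y_{m,N}(\lambda)=\sum_{n>m}\frac{|\varphi_N(\lambda\log(n/m))|^2}{n}.
\end{equation}
Since $\sum_{m<n\le me^y}1/n\le y$, we have for every $L>0$
\[ \int_L^\infty Y_{m,N}(\lambda)\frac{\dif\lambda}{\lambda}
=\int_0^\infty|\varphi_N(x)|^2\sum_{m<n\le me^{x/L}}\frac1n\ \frac{\dif x}{x}\le\frac{W_N}{L}. \]
By assumption, $W_N\to\infty$. Fatou's lemma shows that, for almost every $\lambda$, we have $\liminf_N Y_{m,N}(\lambda)/W_N^2=0$ for all $m$. The exceptional set does not depend on $f$. Outside it, \eqref{first} shows that $f$ can have no first nonzero coefficient.
\end{proof}

For part (b), we need to control the second term in \eqref{kernel}. With Section~3 in mind, we treat at the same time the function
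\[ h_1(s)=-\frac{\zeta'(s)}{\zeta(s)}-\frac1{s-1}. \]
Define the even functions
\[ \omega(t)=\sup_{\sigma>1}\bigl(|h(\sigma+\im t)|+|h_1(\sigma+\im t)|\bigr),\qquad
\omega^*(\tau)=\sup_{|t-\tau|\le2}\omega(t). \]
The functions $h$ and $h_1$ are analytic for $\sigma\ge1$, and both $\zeta$ and $\zeta'/\zeta$ are $O(\log t)$ for $\sigma\ge1$, $t\ge2$ \cite[Chapter III]{tit}. Thus
\begin{equation}\label{log}
\omega^*(\tau)\le C\log(2+|\tau|).
\end{equation}
On average the logarithm is absent, as a classical mollifier argument shows.

\begin{lemma}\label{moments}
For every $k\ge1$, we have $\int_0^T\omega^*(\tau)^k\dif\tau\le C_kT$ for all $T>0$.
\end{lemma}

\begin{proof}
It suffices to bound the integral over $[T,2T]$ for large $T$. Let $2\le X\le T^{1/4}$, and let $Z$ and $M$ be the partial sums over $n\le X$ of the Dirichlet series of $\zeta$ and $1/\zeta$. In the rectangle $3/4\le\sigma\le3$, $T/2\le t\le3T$, we have
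\[ \zeta(s)=\sum_{n\le T}n^{-s}+O(T^{-3/4}) \]
by \cite[Theorem 4.11]{tit}. Hence each of $E_1=\zeta-Z$ and $E_2=\zeta M-1$ is within $O(T^{-1/2})$ of a sum $\sum_{X<n\le XT}c_nn^{-s}$ with $|c_n|^2\le d(n)^2\le Cn^{1/10}$. The mean value theorem of H. L. Montgomery and R. C. Vaughan \cite{mv} gives, for $i=1,2$ and $3/4\le\sigma\le3$,
\[ \int_{T/2}^{3T}|E_i(\sigma+\im t)|^2\dif t\le C+C\sum_{X<n\le XT}(T+n)n^{-7/5}\le CTX^{-2/5}. \]
Let $E(\tau)$ be the maximum of $|E_1|+|E_1'|+|E_2|$ on $1\le\sigma\le2$, $|t-\tau|\le2$. Cauchy's estimates on discs of radius $1/4$ yield $\int_T^{2T}E(\tau)^2\dif\tau\le CTX^{-2/5}$.

If $E(\tau)\le1/2$, then on this small rectangle $\zeta=O(\log X)$, $\zeta'=O(\log^2X)$, and $|1/\zeta|\le2|M|=O(\log X)$. Also, $h$ and $h_1$ are bounded for $\sigma\ge2$. Taking $X=e^j$, we conclude that
\[ |\{\tau\in[T,2T]:\omega^*(\tau)>Cj^3\}|\le CTe^{-2j/5},\qquad 1\le j\le\tfrac14\log T. \]
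For larger $j$, the set is empty by \eqref{log}. The lemma follows by summation.
\end{proof}

Let $\mu$ be a finite positive measure on the closed half-plane $\sigma\ge1/2$, and let $\mu_\lambda$ be its image under dilation by $\lambda$. We call $\mu$ \emph{nonresonant} if
\[ \iint\omega^*(t-t')^k\,\dif\mu(s)\dif\mu(s')<\infty\qquad\text{for every }k\ge1. \]
Lemma~\ref{moments} bounds $\int_0^L\omega^*(\lambda\tau)^k\dif\lambda$ uniformly in $\tau\in\R$. Fubini's theorem therefore gives the next lemma.

\begin{lemma}\label{generic}
If $\mu$ is finite, then $\mu_\lambda$ is nonresonant for almost every $\lambda>0$.
\end{lemma}

For a bounded interval $I$, let $Q_I$ be the square $1/2\le\sigma\le1/2+|I|$, $t\in I$. We set
\[ \norm{\mu}_C=\sup_I\frac{\mu(Q_I)}{|I|},\qquad
\Omega(\mu)=\left(\iint\omega(t-t')^2\,\dif\mu(s)\dif\mu(s')\right)^{1/2}. \]
Suppose that $\mu$ is finite and that these two quantities are finite. For $g$ in $L^2(\mu)$, put $\Phi_g(x)=\int g(s)e^{-(\bar s-1/2)x}\dif\mu(s)$. Then
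\begin{equation}\label{identity}
\sum_{n=1}^\infty\frac{|\Phi_g(\log n)|^2}{n}
=\int_0^\infty|\Phi_g(x)|^2\dif x+\iint h(s+\bar w)g(w)\overline{g(s)}\,\dif\mu(w)\dif\mu(s).
\end{equation}
Indeed, if we insert factors $n^{-\delta}$ and $e^{-\delta x}$ and replace $h(s+\bar w)$ by $h(s+\bar w+\delta)$, then this is just \eqref{kernel}. We let $\delta\to0^+$ by monotone and dominated convergence.

By Carleson's embedding theorem and duality, the first term on the right is at most $C\norm{\mu}_C\norm{g}^2$. The second is the quadratic form of an operator of Hilbert--Schmidt norm at most $\Omega(\mu)$. By duality again,
\begin{equation}\label{two}
\int\Bigl|\sum_n a_nn^{-s}\Bigr|^2\dif\mu\le\bigl(C\norm{\mu}_C+\Omega(\mu)\bigr)\sum_n|a_n|^2
\end{equation}
for finite sums. The same argument with $-\zeta'/\zeta(s)=\sum\Lambda(n)n^{-s}$ in place of $\zeta(s)$ gives
\begin{equation}\label{prime}
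\int\Bigl|\sum_n\Lambda(n)c_nn^{-s}\Bigr|^2\dif\mu\le\bigl(C\norm{\mu}_C+\Omega(\mu)\bigr)\sum_n\Lambda(n)|c_n|^2.
\end{equation}

For length measure on a bounded interval, identities of this kind were combined with Fredholm theory in \cite{osa}. We will use instead a measure made from the Blaschke product of $S$.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
By \eqref{mass}, $B_N$ converges to a Blaschke product $B$ with zero sequence $S$. By \eqref{tele}, the bounded function $b=1-B$ is in $H^2$. Thus
\[ \dif\mu=\frac1{2\pi}|b(1/2+\im t)|^2\dif t \]
is a finite measure on the line $\sigma=1/2$, and $\norm{\mu}_C<\infty$. The measure attached in the same way to $S_\lambda$ is $\lambda\mu_\lambda$. It is nonresonant for almost every $\lambda$ by Lemma~\ref{generic}. If $S$ is bounded, it is nonresonant for every $\lambda$, by \eqref{log} and the estimate $b(1/2+\im t)=O(1/|t|)$. We may therefore assume that $\lambda=1$ and that $\mu$ is nonresonant.

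By \eqref{two}, $f\mapsto bf$ is bounded from $\Hp$ to $H^2$. Since $bf$ agrees with $f$ on $S$, this gives one inclusion between the traces. The other will follow once we show that
\begin{equation}\label{sum}
b\Hp+BH^2=H^2.
\end{equation}

Let $K=H^2\ominus BH^2$, and let $Af$ be the orthogonal projection of $bf$ on $K$. For $u$ in $K$, set $g=u/b$. The map $u\mapsto g$ is an isometry into $L^2(\mu)$, and
\[ \Phi_g(x)=\frac1{2\pi}\int_\R(u-\overline Bu)(1/2+\im t)\,e^{\im tx}\dif t. \]
As $\overline Bu$ is orthogonal to $H^2$, we have $\int_0^\infty|\Phi_g|^2\dif x=\norm{u}_{H^2}^2$. Moreover, $n^{-1/2}\Phi_g(\log n)=\langle u,bn^{-s}\rangle_{H^2}$ is the $n$th coefficient of $A^*u$. So \eqref{identity} says that $AA^*$ is the identity plus a compact operator. Hence the range of $A$ is closed and of finite codimension in $K$. In other words, $b\Hp+BH^2$ is closed in $H^2$, and its orthogonal complement $N$ is finite-dimensional.

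Suppose that $N\ne\{0\}$. Multiplication by $2^{-s}$ preserves $b\Hp+BH^2$, so its adjoint preserves $N$ and has an eigenvector $u\ne0$ there. Thus, for some constant $c$, the vector $u$ is orthogonal to $(2^{-s}-c)H^2+BH^2$. By the Beurling--Lax theorem, the closure of this sum is $B^\flat H^2$, where $B^\flat$ is a subproduct of $B$ all of whose zeros satisfy $2^{-s}=c$. These zeros lie on one vertical line, so by \eqref{mass} there are only finitely many.

Now Dirichlet polynomials solve every finite interpolation problem, with multiplicities, because $2^{-s}$ and $3^{-s}$ separate points and $2^{-s}$ has no critical point. It follows that $b\Hp+B^\flat H^2=H^2$. Since $u$ is orthogonal to both summands, we have reached a contradiction, and \eqref{sum} is proved.

Finally, $A$ is onto, but it is not bounded below, because $\norm{An^{-s}}\le n^{-1/2}\norm{b}_{H^2}$. It therefore has a nontrivial kernel, and the functions in this kernel vanish on $S$.
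\end{proof}

\section{Global embeddings of the spaces $\Hp^p$}

For a Dirichlet polynomial $f$, we set
\[ \norm{f}_{\Hp^p}^p=\mathcal M(|f|^p),\qquad\text{where }\ \mathcal M(\phi)=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\phi(\im t)\,\dif t. \]
By Bohr's correspondence, such means are integrals over a torus. The space $\Hp^p$ is obtained by completion, and $\Hp^2=\Hp$. A positive measure $\mu$ on $\sigma\ge1/2$ is a Carleson measure for $\Hp^p$ if $\int|f|^p\dif\mu\le C\norm{f}_{\Hp^p}^p$ for all Dirichlet polynomials $f$.

\begin{theorem}\label{carl}
Let $\mu$ be any positive Borel measure on the half-plane $\sigma\ge1/2$. If $\mu$ is finite and $\norm{\mu}_C<\infty$, then for almost every $\lambda>0$ the measure $\mu_\lambda$ is a Carleson measure for every $\Hp^p$ with $2\le p<\infty$. Otherwise, $\mu_\lambda$ is a Carleson measure for no $\lambda>0$ and no such $p$.
\end{theorem}

In particular, if $E\subset\R$ is any set of finite measure, then for almost every $\lambda$ we may replace the interval in \eqref{emb} by $\lambda E$.

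The last assertion of the theorem is due to Olsen and Saksman \cite[Theorem 3]{osa}. It is obtained by testing on the functions $1$ and $\zeta(s+\bar w)^{2/p}$, and this works equally well when $\mu$ charges the boundary. For the first assertion, the case $p=2$ follows from \eqref{two} and Lemma~\ref{generic}. Taking powers of $f$, we get all even integers. The remaining exponents need a separate argument, for which we prepare two lemmas. The first is the main estimate of Andersson and Brevig, with their weight replaced by a general set.

\begin{lemma}\label{AB}
Let $2\le p<\infty$, and suppose that $E\subset\R$ satisfies
\[ \int_E\Bigl|\sum_k\Lambda(k)c_kk^{-1/2-\im t}\Bigr|^2\dif t\le A\sum_k\Lambda(k)|c_k|^2 \]
for all finite sums. Then, for every Dirichlet polynomial $f$,
\[ \int_{1/2}^\infty\int_E|f(s)|^{p-2}|f'(s)|^2(\sigma-1/2)\,\dif t\,\dif\sigma\le CA\norm{f}_{\Hp^p}^p. \]
\end{lemma}

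\begin{proof}
For $\alpha>0$, write $F(s)=f(s+\alpha)=\sum b_nn^{-s}$ and $F_k(s)=\sum_mb_{km}m^{-s}$. We quote two inequalities from \cite{ab}, namely Lemma~3 there and the conclusion of the proof of Lemma~6. For every Dirichlet polynomial $G$ and $\sigma>1/2$,
\begin{align*}
|F(s)|^{p-2}|G(s)|^2&\le\zeta(2\sigma)\,\mathcal M(|F|^{p-2}|G|^2),\\
\sum_k\Lambda(k)\,\mathcal M(|F|^{p-2}|F_k|^2)&\le-\frac1p\frac{\dif}{\dif\alpha}\norm{f(\cdot+\alpha)}_{\Hp^p}^p.
\end{align*}
Fix $s=1/2+\alpha+\im t$. The Dirichlet polynomial $G=\sum_k\Lambda(k)k^{-s}F_k$ takes the value $-F'(s)$ at $s$. We apply the first inequality, integrate over $t\in E$, use the hypothesis under the mean with $c_k=k^{-\alpha}F_k$, and then apply the second inequality. This gives
\[ \int_E\bigl(|f|^{p-2}|f'|^2\bigr)(1/2+2\alpha+\im t)\,\dif t
\le-\frac Ap\,4^{-\alpha}\zeta(1+2\alpha)\frac{\dif}{\dif\alpha}\norm{f(\cdot+\alpha)}_{\Hp^p}^p. \]
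Since $\alpha4^{-\alpha}\zeta(1+2\alpha)$ is bounded, it remains to multiply by $\alpha$ and integrate.
\end{proof}

We denote by $L_I$ the right edge of $Q_I$, by $2I$ the concentric interval of twice the length, and by $\dif m$ area measure.

\begin{lemma}\label{box}
Let $u\ge0$ be smooth and subharmonic near the closure of $Q_{2I}$, and suppose that $u=0$ on $L_I$. Then
\[ \mu(Q_I\cap\{u\ge1\})\le C\norm{\mu}_C\int_{Q_{2I}}(\sigma-1/2)\,\Delta u\,\dif m. \]
\end{lemma}

\begin{proof}
By scaling, assume that $|I|=1$. Let $D$ be the interior of $Q_{2I}$, and let $v\ge u$ be the harmonic function in $D$ with the same boundary values as $u$. The Green function of $D$ is dominated by that of the half-plane, which is $\log|(s+\bar w-1)/(s-w)|$. The integral of the latter over the line $\operatorname{Re}w=3/2$ equals $2\pi\min(1,\sigma-1/2)$. Since $u=0$ on $L_I$, the Riesz decomposition gives
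\[ \int_{L_I}v(w)\,|\dif w|\le\int_D(\sigma-1/2)\,\Delta u\,\dif m. \]
By Harnack's inequality, a constant times the right-hand side bounds $v(w_0)$, where $w_0$ is the center of $D$.

Map $D$ conformally onto the unit disc, sending $w_0$ to $0$. By reflection in the left edge, the map is bi-Lipschitz on $Q_I$. It therefore takes the restriction of $\mu$ to $Q_I$ to a measure of Carleson norm at most $C\norm{\mu}_C$. Carleson's weak-type estimate for Poisson integrals \cite[Theorem I.5.6]{garnett}, along with Chebyshev's inequality on the boundary, yields $\mu(Q_I\cap\{v\ge1\})\le C\norm{\mu}_Cv(w_0)$.
\end{proof}

We will apply Lemma~\ref{AB} to a set $E$ that depends on $f$, built from the places where $|f|$ is large and $\mu$ is dense. Elsewhere, the case $p=2$ will suffice.

\begin{proof}[Proof of Theorem~\ref{carl}]
By Lemma~\ref{generic}, we may assume that $\lambda=1$ and that $\mu$ is nonresonant. Every $p\ge2$ is an integer multiple of a number in $[2,4)$, so by taking powers of $f$ we may also assume that $2<p<4$. Choose $a$ and $\theta$ such that
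\[ p-2<a<2\theta<2. \]
By nonresonance and H\"older's inequality,
\begin{equation}\label{holder}
\iint_{X\times X'}\omega^*(t-t')^2\,\dif\mu(s)\dif\mu(s')\le C\mu(X)^\theta\mu(X')^\theta
\end{equation}
for all Borel sets $X$ and $X'$. In what follows, constants may depend on $\mu$ and $p$, but not on $f$.

Let $f$ be a Dirichlet polynomial with $\norm{f}_{\Hp^p}=1$, so that $\norm{f}_\Hp\le1$. Let $\mu^l$ be the restriction of $\mu$ to $X_l=\{|f|>2^{l+1}\}$. By \eqref{two},
\begin{equation}\label{cheb}
\mu(X_l)\le C4^{-l}.
\end{equation}
Let $E_l$ be the union of all open intervals $K$ for which $\mu^l(Q_K)>2^{-al}|K|$. Any finite cover by intervals has a subcover of multiplicity at most two. Hence $E_l$ has finite measure, and each of its components $J$ satisfies
\begin{equation}\label{comp}
|J|\le2\cdot2^{al}\mu^l(Q_J).
\end{equation}
Thus $|E_l|\le C2^{(a-2)l}$. Fix $l_0\ge 1$, independent of $f$, such that $|E_l|\le1$ for $l\ge l_0$. Since $\mu$ is finite, it is enough to prove that
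\begin{equation}\label{goal}
\sum_{l\ge l_0}2^{pl}\mu(X_l)\le C.
\end{equation}

We first check that $E=\bigcup_{l\ge l_0}E_l$ satisfies the hypothesis of Lemma~\ref{AB}. If $J$ and $J'$ have length at most $1$, then the supremum of $\omega(t-t')$ on $J\times J'$ is at most the infimum of $\omega^*(t-t')$ there. So \eqref{comp}, \eqref{holder}, and \eqref{cheb} give
\[ \iint_{E_l\times E_{l'}}\omega(t-t')^2\dif t\,\dif t'
\le C2^{a(l+l')}\mu(X_l)^\theta\mu(X_{l'})^\theta\le C2^{(a-2\theta)(l+l')}. \]
We sum over $l$ and $l'$ and apply \eqref{prime} to length measure on $1/2+\im E$. Lemma~\ref{AB} then yields
\begin{equation}\label{area}
\int_{t\in E}|f|^{p-2}|f'|^2(\sigma-1/2)\,\dif m\le C.
\end{equation}

Now fix $l\ge l_0$. Partition each component $J$ of $E_l$ into Whitney intervals $I$ with $\operatorname{dist}(I,\R\setminus J)=|I|$, starting from the middle third. The intervals $2I$ lie in $E_l$ and have bounded overlap. Call $I$ good if $|f|\le2^l$ on $L_I$. For every other $I$, pick a point $s_I\in L_I$ with $|f(s_I)|>2^l$. We form a measure $\nu$ from $\mu^l$ by deleting the mass in the good squares $Q_I$ and moving the mass of each of the other Whitney squares to its point $s_I$. Mass outside the Whitney squares is left in place.

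We claim that $\norm{\nu}_C\le C2^{-al}$. If an interval $K$ is within distance $2|K|$ of $\R\setminus E_l$, then the open interval $6K$ is not contained in $E_l$, so that
\[ \mu^l(Q_K)\le6\cdot2^{-al}|K|. \]
This applies whenever $Q_K$ contains a point lying in no Whitney square, which takes care of the mass left in place. It also applies to each Whitney interval. This takes care of the moved mass, because the intervals $I$ with $s_I\in Q_K$ are disjoint and have total length at most $3|K|$. The claim is proved.

No mass was moved vertically by more than $1$. Hence $\Omega(\nu)\le C\mu(X_l)^\theta\le C4^{-\theta l}$, by \eqref{holder} and \eqref{cheb}. Since $|f|>2^l$ almost everywhere with respect to $\nu$, \eqref{two} shows that the total mass of $\nu$ is at most
\begin{equation}\label{bad}
4^{-l}\int|f|^2\dif\nu\le C4^{-l}(2^{-al}+4^{-\theta l})\le C2^{-(2+a)l}.
\end{equation}

It remains to treat the good squares. Fix a smooth convex function $\psi$ on $\R$ that vanishes on $(-\infty,0]$, is affine on $[\log2,\infty)$, and has $\psi(\log2)=1$. Then $u_l=\psi(\log(2^{-l}|f|))$ is smooth and subharmonic. It is at least $1$ on $X_l$, and it vanishes on $L_I$ when $I$ is good. Furthermore,
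\[ \Delta u_l=\psi''\bigl(\log(2^{-l}|f|)\bigr)\,|f'/f|^2 \]
vanishes unless $2^l<|f|<2^{l+1}$, so that $\sum_l2^{pl}\Delta u_l\le C|f|^{p-2}|f'|^2$. Applying Lemma~\ref{box} to the good squares and adding \eqref{bad}, we obtain
\[ \mu(X_l)\le C2^{-(2+a)l}+C\int_{t\in E}(\sigma-1/2)\,\Delta u_l\,\dif m. \]
We multiply by $2^{pl}$ and sum. Since $p<2+a$, \eqref{goal} follows from \eqref{area}.
\end{proof}

\section{Interpolation at exceptional dilations}

One would like to replace ``almost every'' by ``every'', at the price of a different geometry. The natural candidate, considered in \cite{ose}, measures distances by the angles between the kernels of $\Hp$. The cosines of these angles are the moduli of the entries of the Gram matrix
\[ G(j,k)=\frac{\zeta(s_j+\bar s_k)}{\sqrt{\zeta(2\sigma_j)\zeta(2\sigma_k)}}. \]
By duality, $S$ is a Carleson sequence for $\Hp$ exactly when $G$ is bounded above as a quadratic form. By a lemma of R. P. Boas \cite{boas}, it is interpolating exactly when $G$ is bounded below.

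For $H^2$, both properties are determined by the angles. Moreover, Carleson's condition says just that the normalized kernels are uniformly minimal, that is, each stays at a fixed distance from the span of the others. For $\Hp$, all of this fails.

\begin{theorem}\label{four}
Let $0<\varepsilon<1$. There are four sequences $S^{(i)}=(\sigma_j+\im t_j^{(i)})_j$, $1\le i\le4$, with the same real parts, each satisfying \eqref{mass} and interpolating for $H^2$, such that the following hold.
\begin{itemize}
\item[(a)] Their Gram matrices satisfy $|G^{(i)}(j,k)|\le(1+\varepsilon)|G^{(i')}(j,k)|$ for all $i,i',j,k$.
\item[(b)] In each sequence, every normalized kernel of $\Hp$ is at distance at least $1-\varepsilon$ from the span of the others.
\item[(c)] For $\Hp$, the sequence $S^{(1)}$ is interpolating and Carleson, $S^{(2)}$ is interpolating but not Carleson, $S^{(3)}$ is Carleson but not interpolating, and $S^{(4)}$ is neither.
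\end{itemize}
\end{theorem}

Interpolating sequences that are not Carleson were found for Hardy spaces of polydiscs by N. Chalmoukis and A. Dayan \cite{cd}. Our construction shows that Gram matrices of $\Hp$ can imitate arbitrary triangular matrices with unit diagonal. It uses a tree whose edges carry weights depending on the depth of the vertex considered, a device reminiscent of J. Bourgain's embedding of trees in Hilbert space \cite{bourgain}.

From now on, $p$ denotes a prime. By a character we mean a completely multiplicative function of modulus one.

\begin{lemma}\label{finite}
Let $X_1,\dots,X_4$ be real upper triangular $r\times r$ matrices with unit diagonal, and let $\eta>0$. There are a finite set $V$, a finite set $P$ of primes, all as large as we please, and characters $\chi_v^{(i)}$ $(v\in V)$ with the following properties. The characters equal $1$ at primes outside $P$, the real part of $\chi_v^{(i)}(p)$ does not depend on $i$, and the matrices
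\[ \Gamma_i(v,w)=\prod_{p\in P}\frac{1-1/p}{1-\chi_v^{(i)}(p)\overline{\chi_w^{(i)}(p)}/p} \]
are invertible and satisfy
\begin{equation}\label{three}
\left|\frac{\Gamma_i(v,w)}{\Gamma_{i'}(v,w)}\right|<1+\eta,\qquad
\Gamma_i^{-1}(v,v)<1+\eta,\qquad
\frac12<\frac{\norm{\Gamma_i^{\pm1}}}{\norm{X_i^{\pm1}}^2}<2 .
\end{equation}
\end{lemma}

\begin{proof}
All parameters below are common to the four values of $i$, and we drop this index.

We first pass to a matrix whose entries have prescribed moduli. Let $d$ be large, $n=rd$, and $a=d^{-4/5}$. Replace each entry $x$ of $X-I$ by the $d\times d$ block with all entries $x/d$. The resulting matrix $M$, indexed by $0,\dots,n-1$, is strictly upper triangular, and $I+M$ is unitarily equivalent to $X\oplus I$. For large $d$, its entries are at most $a$ in modulus. Let $T$ be upper triangular with unit diagonal, where for $m<l$ the entries $T_{ml}=\pm a$ are independent random variables with means $M_{ml}$. The matrix $N=T-I-M$ has independent centered entries bounded by $2a$, so
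\[ \mathbb E\operatorname{tr}\bigl((N^*N)^2\bigr)\le2n^3(2a)^4=32r^3d^{-1/5}. \]
We may thus fix $d$ and the signs so that $\norm{T^{\pm1}}$ is as close as we like to $\norm{X^{\pm1}}$, and so that $a\sqrt n\,\norm{T^{-1}}$ is as small as we like.

Next we transfer $T$ to a tree. Let $V$ be the set of words of length less than $n$ in $q$ letters. Write $|v|$ for the length of $v$, and $u\preceq v$ if $u$ is a prefix of $v$. Define an operator on $\ell^2(V)$ by
\[ \mathbf Te_v=\sum_{u\preceq v}T_{|u|,|v|}\,q^{-(|v|-|u|)/2}e_u. \]
Let $Je_u$ be $q^{-1/2}$ times the sum of $e_v$ over the children $v$ of $u$. Then $J$ maps each level but the last isometrically into the next. So $\ell^2(V)$ is an orthogonal sum of spans of chains $x,Jx,\dots,J^{n-1-k}x$, where $x$ is a unit vector on level $k$ with $J^*x=0$. On such a chain, $\mathbf T$ acts as the corner $(T_{ml})_{m,l\ge k}$. The inverse of this corner is the same corner of $T^{-1}$, and $k=0$ occurs. Hence
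\begin{equation}\label{norms}
\norm{\mathbf T^{\pm1}}=\norm{T^{\pm1}}.
\end{equation}
For the same reason, the matrix of moduli of the entries of $\mathbf T$ has norm at most $n$. Also, $\norm{(\mathbf T^*-I)e_v}\le a\sqrt n$, which gives
\begin{equation}\label{diag}
(\mathbf T^*\mathbf T)^{-1}(v,v)=\norm{(\mathbf T^*)^{-1}e_v}^2\le\bigl(1+a\sqrt n\,\norm{T^{-1}}\bigr)^2.
\end{equation}
If the longest common prefix of $v$ and $w$ has length $m$, then
\begin{equation}\label{entry}
(\mathbf T^*\mathbf T)(v,w)=T_{m,|v|}T_{m,|w|}\,q^{-(|v|+|w|-2m)/2}\bigl(1+O(1/q)\bigr).
\end{equation}
Here and below, implied constants depend only on $n$ and $a$.

We now realize \eqref{entry} by characters. Let $U=\frac18\log q$. To each nonempty word $u$ we assign three sets of primes $P_u^+$, $P_u^-$, $P_u^0$, all these sets being disjoint, and we let $P$ be their union. For $u\preceq v$, put
\[ \rho_{uv}=\frac{T_{|u|-1,|v|}}{T_{|u|,|v|}},\qquad
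\alpha_{uv}=-\frac12\log|\rho_{uv}|,\qquad\beta_{uv}=\frac\pi4\operatorname{sgn}\rho_{uv}, \]
and define
\[ \chi_v(p)=e^{\pm\im(\pi/2+\alpha_{uv}/U)}\ \text{ on }P_u^\pm,\qquad
\chi_v(p)=-e^{\im\beta_{uv}/U}\ \text{ on }P_u^0. \]
At all other primes, $\chi_v(p)=1$. The real parts do not depend on the signs in $T$.

Since $\sum1/p$ diverges, each of the sets can be made to consist of arbitrarily large primes, with sum of reciprocals arbitrarily close to $U$. For given $q$, the number $\Gamma(v,w)$ then equals $\prod_ue^{\ell_u}$ up to a factor as close to $1$ as we like. Here $\ell_u$ is the sum of the three values that $U(\chi_v\overline{\chi_w}-1)$ takes on $P_u^+$, $P_u^-$, and $P_u^0$.

Set $\gamma_{uv}=\beta_{uv}-\pi/2$ if $u\preceq v$, and $\gamma_{uv}=0$ otherwise. If $u$ is a prefix of neither word, then $\ell_u=0$. If it is a prefix of both, then
\[ \ell_u=\im(\gamma_{uv}-\gamma_{uw})+O(1/U). \]
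If it is a prefix of $v$ only, then $\ell_u=-4U-2\alpha_{uv}-\im\beta_{uv}+O(1/U)$. Since $e^{-\im\beta_{uv}}=e^{\im\gamma_{uv}}\operatorname{sgn}\rho_{uv}$, this means that
\[ e^{\ell_u}=e^{\im(\gamma_{uv}-\gamma_{uw})}q^{-1/2}\rho_{uv}\bigl(1+O(1/U)\bigr). \]
The remaining case follows by conjugation. At most $2n$ words $u$ contribute, and the product of $\rho_{uv}$ over the prefixes of $v$ only telescopes to $T_{m,|v|}$. With $\gamma_v=\sum_u\gamma_{uv}$, comparison with \eqref{entry} gives
\[ \Gamma(v,w)=e^{\im(\gamma_v-\gamma_w)}(\mathbf T^*\mathbf T)(v,w)\bigl(1+O(1/U)\bigr). \]

The modulus of the main term in \eqref{entry} does not depend on the signs, so the first inequality in \eqref{three} holds for large $q$. Moreover, $\Gamma$ is unitarily equivalent to a matrix within $O(n^2/U)$ of $\mathbf T^*\mathbf T$ in norm. The other inequalities thus follow from \eqref{diag} and \eqref{norms} when $q$ is large.
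\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
Let $\eta=\varepsilon/10$. For $r\ge2$, let $\Sigma$ be the $r\times r$ matrix with ones just above the diagonal and zeros elsewhere. We apply Lemma~\ref{finite} to
\[ X_1=I,\qquad X_2=(I-\Sigma)^{-1},\qquad X_3=I-\Sigma,\qquad X_4=I+r\Sigma, \]
obtaining index sets $V_r$ and disjoint sets of primes $P_r$. Note that
\begin{equation}\label{sizes}
\norm{X_3}=\norm{X_2^{-1}}\le2,\qquad\norm{X_2}=\norm{X_3^{-1}}\ge\sqrt r,\qquad\norm{X_4^{\pm1}}\ge r.
\end{equation}

Our sequences are indexed by the disjoint union of the sets $V_r$. All $v$ in $V_r$ are given the same real part $\sigma_v=\sigma(r)\le1$, to be chosen shortly. Consider the model matrices
\begin{equation}\label{model}
\frac1{\sqrt{\zeta(2\sigma_v)\zeta(2\sigma_w)}}\prod_p\Bigl(1-\chi_v^{(i)}(p)\overline{\chi_w^{(i)}(p)}\,p^{-\sigma_v-\sigma_w}\Bigr)^{-1}.
\end{equation}
As $\sigma(r)\to1/2$, the $r$th diagonal block tends to the matrix $\Gamma_i$ of the lemma. If $v$ and $w$ are in different blocks, then at each prime one of the two characters equals $1$. The modulus of \eqref{model} then depends only on the real parts of the characters at primes, and so it is independent of $i$. Every entry is bounded by
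\begin{equation}\label{cross}
\frac{\zeta(\sigma_v+\sigma_w)}{\sqrt{\zeta(2\sigma_v)\zeta(2\sigma_w)}},
\end{equation}
which tends to $0$ when $\sigma_w\to1/2$ with $\sigma_v$ fixed.

We choose the numbers $\sigma(r)$ successively, so close to $1/2$ that \eqref{mass} holds and that the diagonal blocks of \eqref{model} satisfy \eqref{three}. We also make \eqref{cross} so small between different blocks that the following is true. If a Hermitian matrix $G$ has entries bounded by \eqref{cross} and positive definite diagonal blocks $D_r$ satisfying the norm bounds in \eqref{three}, then its other blocks satisfy
\[ \norm{D_r^{-1/2}G_{rr'}D_{r'}^{-1/2}}\le\eta2^{-r-r'},\qquad r\ne r'. \]
For such a matrix,
\begin{equation}\label{blocks}
(1-\eta)\bigoplus_rD_r\le G\le(1+\eta)\bigoplus_rD_r.
\end{equation}

Finally, let $\eta_r>0$. By Kronecker's theorem, for $v\in V_r$ there are arbitrarily large numbers $t_v^{(i)}$ such that
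\[ \sum_pp^{-1/2-\sigma_v}\bigl|p^{-\im t_v^{(i)}}-\chi_v^{(i)}(p)\bigr|<\eta_r. \]
We take them at mutual distances at least $1$, so that each $S^{(i)}$ is interpolating for $H^2$. Let $v\in V_r$ and $w\in V_{r'}$. Comparing Euler products, we see that $G^{(i)}(v,w)$ differs from \eqref{model} by a factor $e^z$ with $|z|\le2(\eta_r+\eta_{r'})$. If the numbers $\eta_r$ are small enough, then (a) holds and the diagonal blocks $D_r$ of $G^{(i)}$ still satisfy \eqref{three}. The entries of $G^{(i)}$ are bounded by \eqref{cross}, so \eqref{blocks} applies.

Statement (c) now follows from \eqref{three} and \eqref{sizes}. The square of the distance in (b) is the infimum of the quadratic form of $G^{(i)}$ over finitely supported vectors whose $v$th coordinate is $1$. It is at least
\[ \frac{1-\eta}{D_r^{-1}(v,v)}\ge\frac{1-\eta}{1+\eta}\ge(1-\varepsilon)^2. \qedhere\]
\end{proof}

\section{Concluding remarks}

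None of the null sets in Sections 2 and 3 can be dispensed with. The zeros of $1-2^{1-s}$ violate \eqref{mass}, so $\lambda=1$ is exceptional for them in Theorem~\ref{main}(a). By Theorem~\ref{interp}, almost every dilate of each sequence in Theorem~\ref{four} is a universal interpolating sequence for $\Hp$. Hence $\lambda=1$ is exceptional for $S^{(3)}$ in Theorems~\ref{main}(b) and~\ref{interp}. It is also exceptional in Theorem~\ref{carl} for the measure with masses $\sigma_j-1/2$ at the points of $S^{(2)}$.

We have not given a necessary and sufficient condition for an individual unbounded sequence. What the proofs provide for a fixed $\lambda$ is a sufficient condition, nonresonance, under which the classical theory remains valid. Theorem~\ref{four} shows that a complete criterion could not rest on the real parts, approximate values of the angles, and uniform minimality alone.

The restriction $p\ge2$ in Theorem~\ref{carl} is needed, because \eqref{emb} fails for $p<2$. We do not know whether Theorem~\ref{main} has an analogue for $\Hp^p$ with $p\ne2$, or what should then replace \eqref{mass}.

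\end{document}
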